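# Integrable fully discrete self-adaptive moving mesh schemes for multi-component short pulse type equations under one-end Dirichlet boundary conditions and their convergence uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit, integrable, fully discrete moving mesh schemes for the multi-component short pulse and modified short pulse equations under a one-end Dirichlet boundary condition with nonzero boundary values, and we determine their long-time behavior in the defocusing case. The schemes are solvable for all step sizes, and their meshes never fold. The key is an exact discrete energy identity in which both the density and the flux are nonnegative. Suppose that the boundary values approach an oscillation of amplitude $A$ and frequency $\omega$. We prove that the numerical field and the mesh positions relative to the edge converge uniformly on the whole time axis if and only if $A<|\omega|$. The initial data may be large, and the two step sizes are independent. For dark solitons the error is of second order, with a constant independent of time. Both convergence results also hold for the semi-discrete schemes of Hori, Maruno, Ohta and Feng.

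**Keywords:** Self-adaptive moving mesh schemes, Multi-component short pulse type equations, One-end Dirichlet boundary conditions, Dark solitons, Uniform-in-time convergence

## 1 Introduction

Discretizations of soliton equations that retain integrability go back to Hirota [1] and to Ablowitz and Ladik [2]. For the short pulse equation, Feng, Maruno and Ohta [3] obtained such discretizations by discretizing a hodograph transformation. The mesh then moves with the solution, and the resulting schemes are called self-adaptive moving mesh schemes. A multi-component version was given in [4].

Hori, Maruno, Ohta and Feng [5] extended these schemes to nonzero boundary values by letting the edge of the mesh move. Their schemes are continuous in time. They were integrated by the improved Euler method and tested on solitons over a finite time interval. Two of the problems left open in [5] are an integrable full discretization with a consistent treatment of the boundary data, and the long-time behavior of the dark-soliton computations under a one-end Dirichlet condition.

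Hori, Tanaka, Maruno, Ohta and Feng [6] have since fully discretized the multi-component short pulse equation, with Pfaffian solutions and numerical evidence of accuracy. Rigorous error estimates are known on bounded domains. Bobenko, Matthes and Suris [7] proved convergence for discrete Goursat problems, including the discrete sine-Gordon equation. Zhang and Xia [8] analyzed discontinuous Galerkin methods for short pulse type equations. The constants in these estimates depend on the final time.

The aim of this paper is to solve the two problems above for the one-end Dirichlet condition, with estimates that hold for all time. We consider the multi-component short pulse (MCSP) equation
$$
u_{xt}=u+\tfrac12\bigl(F(u)u_x\bigr)_x,\qquad F(u)=\sum_{1\le i<j\le n}c_{ij}u^{(i)}u^{(j)},\tag{1.1}
$$
and the multi-component modified short pulse (MCmSP) equation
$$
u_{xt}=u+\bigl(F(u)u_x\bigr)_x-F(u_x)\,u .\tag{1.2}
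$$
The schemes and their Lax pair are valid for every real quadratic form $F$. The analysis concerns the defocusing case $F(u)=-|u|^2$, $u\in\mathbb C^N$, which for $N=1$ is the setting of the Dirichlet computations in [5]. The main result is Theorem 3. It gives a necessary and sufficient condition for convergence uniformly in time, and a time-independent second-order error bound for dark solitons.

We do not claim the lattice equation itself as new. Up to a reflection and a translation, it is the discrete bicycle (Darboux) transformation studied by Tabachnikov and Tsukerman [9], and it may be equivalent to the equation of [6]. Its Lorentzian form is an elastic collision rule, as in [10]. The Möbius property in Lemma 5 and the conservation laws behind Theorem 2 are Lorentzian counterparts of results in [9]. What is new is their combination into a positive energy for the boundary value problem, and the long-time theory that follows from it.

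The paper is organized as follows. Section 2 treats the continuous problem. Section 3 presents the scheme and proves its solvability. Section 4 derives the discrete energy identity. Section 5 proves the main theorem, and Section 6 concludes.

## 2 Hodograph transformation and the one-end Dirichlet problem

The hodograph transformation of [5] takes the MCSP equation to
$$
u_{XT}=x_Xu,\qquad x_T=-\tfrac12F(u),\qquad x_X^2+F(u_X)=1,\qquad t=T.\tag{2.1}
$$
It takes a solution $(\hat x,\hat u)$ of the MCmSP equation to
$$
\hat u_{XT}=(2\hat x_X-1)\hat u,\qquad \hat x_T=-F(\hat u),\qquad \hat x_X^2+F(\hat u_X)=\hat x_X .\tag{2.2}
$$
The substitution
$$
\hat x=\tfrac12(x+X),\qquad \hat u=\tfrac12u\tag{2.3}
$$
turns (2.2) into (2.1). With $X=X_l$, it also turns the semi-discrete MCmSP scheme of [5] into the semi-discrete MCSP scheme
$$
\frac{d}{dT}(u_{l+1}-u_l)=\frac{x_{l+1}-x_l}{2}(u_{l+1}+u_l),\qquad \frac{dx_l}{dT}=-\frac12F(u_l).\tag{2.4}
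$$
We therefore work with (2.1). Every result transfers to the MCmSP equation by (2.3).

In the rest of this section $F(u)=-|u|^2$. This is the reduction $n=2N$, $u^{(N+j)}=\overline{u^{(j)}}$, $c_{j,N+j}=-1$, with the other coefficients zero. We write $p\cdot q=\operatorname{Re}\sum_j p_j\bar q_j$ and put $w=u_X$ and $\rho=x_X=\rho(w):=\sqrt{1+|w|^2}$. On $0\le X\le D$, $T\ge0$, the problem is
$$
w_T=\rho u,\qquad \rho_T=u\cdot w,\qquad u(X,0)=u_{\rm in}(X),\qquad u(D,T)=b(T).\tag{2.5}
$$
The data are $C^\infty$ and satisfy $u_{\rm in}(D)=b(0)$. Every smooth initial profile with $|u_x|<1$ on a compact interval can be written in this form.

We assume that
$$
b(T)=e^{\mathrm i\omega T}\bigl(b_\infty+\beta(T)\bigr),\qquad \beta\in L^1(0,\infty)\cap H^1(0,\infty),\qquad A:=|b_\infty| .\tag{2.6}
$$
If $A=0$, the frequency is arbitrary, and we take $\omega\ne0$. The letter $C$ denotes constants that may depend on the data and on $D$, but not on time or on the step sizes.

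Let $W(T)=\int_0^D\rho\,dX$ be the physical width of the interval, and define
$$
\psi=u_T-\mathrm i\omega u,\qquad \eta=\tfrac12(|u|^2-A^2),\qquad r=\psi_X=\rho u-\mathrm i\omega w,
$$
$$
\mathcal E=|\psi|^2+\eta^2,\qquad \mathcal G=\frac{|r|^2}{\rho}+(\omega^2-A^2)\rho+\frac{\omega^2}{\rho}.
$$
The quantity $\mathcal E$ is the Gross–Pitaevskii energy density, with $T$ in the role of the space variable.

**Lemma 1.** *Problem (2.5) has a unique smooth solution for all $T\ge0$, and $\mathcal G_T=\mathcal E_X$.*

*Proof.* The equation $w_T=\rho(w)\bigl(b-\int_X^Dw\bigr)$ is an ordinary differential equation in $C^j([0,D])$ for every $j$. We have
$$
W'=\tfrac12\bigl(|b|^2-|u(0,T)|^2\bigr)\le\tfrac12|b|^2,\qquad |u|\le|b|+W.\tag{2.7}
$$
Thus $u$ is bounded on bounded time intervals. Gronwall's inequality then bounds $w$ and its derivatives successively, so the solution is global.

Expanding gives $\mathcal G=\rho(|u|^2+2\omega^2-A^2)-2\omega\,u\cdot\mathrm iw$. Inserting (2.5) and $u_T=\psi+\mathrm i\omega u$, we obtain $\mathcal G_T=2\eta\,u\cdot w+2\psi\cdot r=\mathcal E_X$. ∎

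By (2.6), $\mathcal E(D,T)\le C(|\beta|^2+|\beta'|^2)$ is integrable. For $A<|\omega|$ we put
$$
\nu=\sqrt{\omega^2-A^2},\qquad \rho_*=\frac{|\omega|}{\nu},\qquad \kappa=-\frac{\rho_*}{\omega},\qquad \Pi=b_\infty e^{\mathrm i(\omega T+\kappa(X-D))}.
$$
The plane wave $\Pi$ solves the differential equations in (2.5) with $\rho=\rho_*$. The energy relative to it is
$$
\mathcal H(T)=\int_0^D(\mathcal G-2|\omega|\nu)\,dX=\int_0^D\frac{|r|^2+\nu^2(\rho-\rho_*)^2}{\rho}\,dX .
$$

**Lemma 2.** *If $A<|\omega|$, then $\mathcal H(T)\to0$ as $T\to\infty$, and*
$$
\sup_X|u-\Pi|+\int_0^D|\rho-\rho_*|\,dX\le C\bigl(\sqrt{\mathcal H}+|\beta|\bigr).\tag{2.8}
$$

*Proof.* Integrating Lemma 1 over $[X,D]\times[0,T]$ shows that $\mathcal H$ is bounded and that $\sup_X\int_0^\infty\mathcal E\,dT<\infty$. The Cauchy–Schwarz inequality gives
$$
\int(|r|+|\rho-\rho_*|)\,dX\le C\sqrt{W\mathcal H}.
$$
Hence $W\le\rho_*D+C\sqrt W$, so $W$ and $u$ are bounded. Integrating $u_X-\mathrm i\kappa u=((\rho-\rho_*)u-r)/(\mathrm i\omega)$ from $X=D$ now proves (2.8).

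It remains to prove the decay. We first bound $\rho$ at $X=D$. There, $J=\omega\rho+\mathrm i\Pi\cdot w$ satisfies $|J|\ge(|\omega|-A)\rho$ and
$$
J_T=\omega(b-\Pi)\cdot w+\rho\,\mathrm i\Pi\cdot(b-\Pi).
$$
Thus $|J_T|\le C|\beta||J|$. Since $\beta\in L^1$, the function $\rho(D,T)$ is bounded.

Next, let $\chi=|w_X|^2-\rho_X^2$. From $\rho\rho_X=w\cdot w_X$ we get $|\rho_X|\le|w_X|\le\rho\sqrt\chi$. From (2.5) we get $\chi_T=2\rho_X$, and therefore $\int\chi\,dX\le C(1+T)$. Since $|(\sqrt\rho)_X|\le\frac12\sqrt{\rho\chi}$ and $W$ is bounded, it follows that $\sup_X\rho\le C(1+T)$. Together with $|(w/\rho)_X|\le2\sqrt\chi$, this gives
$$
\|\rho\|_{L^2}+\|(w/\rho)_X\|_{L^2}\le C\sqrt{1+T}.\tag{2.9}
$$

The function $\Theta(T)=\mathcal E(0,T)+\mathcal E(D,T)+\int_0^D\mathcal E\,dX$ is integrable. Hence there are times $T^{(j)}\to\infty$ with $T^{(j)}\Theta(T^{(j)})\to0$. Integration by parts and (2.9) give
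$$
\int\frac{|r|^2}{\rho}\,dX=\int\psi_X\cdot\Bigl(u-\frac{\mathrm i\omega w}{\rho}\Bigr)dX\le C\sqrt{(1+T)\Theta},\qquad \int|\eta|\rho\,dX\le C\sqrt{(1+T)\Theta}.
$$
Both integrals tend to zero along $T^{(j)}$, and so does $\int|r|\,dX$. Expanding $|\rho u-r|^2=\omega^2(\rho^2-1)$ gives
$$
\nu^2\frac{\rho^2-\rho_*^2}{\rho}=2\eta\rho-2u\cdot r+\frac{|r|^2}{\rho}.
$$
Since $(\rho-\rho_*)^2\le|\rho^2-\rho_*^2|$, we conclude that $\mathcal H(T^{(j)})\to0$. Finally, for $T\ge T^{(j)}$ we have $\mathcal H(T)\le\mathcal H(T^{(j)})+\int_{T^{(j)}}^\infty\mathcal E(D,T')\,dT'$. ∎

**Lemma 3.** *If $A\ge|\omega|$, then $W$ is unbounded.*

*Proof.* Here $A>0$. Suppose that $W\le BD$ for all $T$. Since $\mathcal G\ge-A^2\rho$, Lemma 1 shows that $\mathcal E(X,\cdot)$ is integrable for every $X$.

Divide $[0,D]$ into equal intervals of length $\ell<A/(2B^3)$. Choose times tending to infinity along which $\mathcal E\to0$ at all division points. After passing to a subsequence, one fixed interval $I=[X',X'+\ell]$ has $M:=\int_I\rho\,dX\le B\ell$.

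On $I$ we have $|u-u(X')|\le M$. Minkowski's inequality gives
$$
\Bigl|\int_Iw\,dX\Bigr|\le\sqrt{M^2-\ell^2}\le M-\frac{\ell}{2B}.
$$
Therefore
$$
|\psi(X'+\ell)-\psi(X')|=\Bigl|\int_I(\rho u-\mathrm i\omega w)\,dX\Bigr|\ge(|u(X')|-A)M-B^2\ell^2+\frac{A\ell}{2B}.
$$
Along the sequence, $\psi\to0$ at both ends of $I$ and $|u(X')|\to A$. This contradicts the choice of $\ell$. ∎

## 3 A fully discrete self-adaptive moving mesh scheme

Let $k>0$ be the time step, and put $T_m=mk$ and $K=4/k$. For mesh points $x_l^m$ and values $u_l^m$, $0\le l\le L$, we write
$$
\delta_l^m=x_{l+1}^m-x_l^m,\qquad a_l^m=u_{l+1}^m-u_l^m,\qquad z_l^m=u_{l+1}^m+u_l^m,
$$
$$
q_l^m=u_l^{m+1}-u_l^m,\qquad p_l^m=u_l^{m+1}+u_l^m .
$$
The scheme is
$$
\left\{\begin{aligned}
&(\sigma_l^m+\sigma_{l+1}^m)(a_l^{m+1}-a_l^m)=(\delta_l^m+\delta_l^{m+1})(p_l^m+p_{l+1}^m),\\
&x_l^{m+1}-x_l^m=\sigma_l^m-K,\qquad \sigma_l^m=\sqrt{K^2-F(p_l^m)}>0 .
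\end{aligned}\right.\tag{3.1}
$$
The Dirichlet condition is $u_L^m=b^m$. The second equation at $l=L$ then moves the edge point. As $k\to0$, (3.1) tends to (2.4).

We equip pairs $(x,u)$ with the bilinear form $\langle\cdot,\cdot\rangle$ whose quadratic form is $x^2+F(u)$. Let $e_0=(1,0)$ and $\mathcal R(x,u)=(x,-u)$, and put
$$
\xi_l^m=(\delta_l^m,a_l^m),\qquad \tau_l^m=(\sigma_l^m,-p_l^m).
$$
By definition, $\langle\tau_l^m,\tau_l^m\rangle=K^2$.

**Lemma 4.** *For every solution of (3.1), $\varepsilon_l^2:=\langle\xi_l^m,\xi_l^m\rangle$ is independent of $m$. In the Clifford algebra with $y^2=\langle y,y\rangle$, the Lax equation*
$$
\mathsf M_{l+1}^m\mathsf L_l^m=\mathsf L_l^{m+1}\mathsf M_l^m,\qquad \mathsf L_l^m=1+\lambda\xi_l^m,\qquad \mathsf M_l^m=e_0(1+\lambda\tau_l^m)
$$
*holds for all $\lambda$.*

*Proof.* Fix a cell. Let $\delta,a,\xi$ and $\delta',a',\xi'$ refer to the levels $m$ and $m+1$. Let $\sigma,p,\tau$ and $\sigma',p',\tau'$ refer to the points $l$ and $l+1$. With $V=(p+p')/(\sigma+\sigma')$ we have
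$$
a'-a=(\delta+\delta')V,\qquad p'-p=a+a',\qquad \delta'-\delta=\sigma'-\sigma .\tag{3.2}
$$
Put $\tilde\xi=\mathcal R\xi'$. Then (3.2) gives
$$
d:=\xi+\tau'=\tilde\xi+\tau,\qquad \xi+\tilde\xi=(\delta+\delta')(1,-V),\qquad \tau+\tau'=(\sigma+\sigma')(1,-V).\tag{3.3}
$$
In particular, $d$ is a multiple of $(1,-V)$.

Since $\langle\tau,\tau\rangle=\langle\tau',\tau'\rangle$, the vector $\xi-\tilde\xi=\tau-\tau'$ is orthogonal to $(1,-V)$. Hence $\langle\xi,\xi\rangle=\langle\tilde\xi,\tilde\xi\rangle$, which is the first assertion. Moreover, $d\xi-\tilde\xi d=\langle d,\xi-\tilde\xi\rangle=0$, and so
$$
\tau'\xi=d\xi-\varepsilon_l^2=\tilde\xi d-\varepsilon_l^2=\tilde\xi\tau .
$$
Thus $(1+\lambda\tau')(1+\lambda\xi)=(1+\lambda\tilde\xi)(1+\lambda\tau)$. Multiplying on the left by $e_0$ and using $e_0\tilde\xi=\xi'e_0$ gives the Lax equation. ∎

From now on $F(u)=-|u|^2$, so that $\langle\cdot,\cdot\rangle$ is the Minkowski form. We call a mesh *admissible* if $\delta_l>|a_l|$ for all $l$, that is, if every $\xi_l$ is future timelike.

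For timelike $d$, let
$$
S_dy=\frac{2\langle y,d\rangle}{\langle d,d\rangle}\,d-y .
$$
This involution is a Lorentz isometry that preserves the future cone. Let $\mathbb H=\{(\rho(w),w):w\in\mathbb C^N\}$ be the hyperboloid with its hyperbolic distance. Then $s_l^m=\xi_l^m/\varepsilon_l\in\mathbb H$.

**Lemma 5.** *Let $\varepsilon>0$ and $\tau\in K\mathbb H$, and put $\mu=(K-\varepsilon)/(K+\varepsilon)$. The map $\mathcal C_\tau(s)=S_{\varepsilon s+\tau}\,s$ of $\mathbb H$ has Lipschitz constant at most $|\mu|<1$. Its image lies within distance $2\operatorname{artanh}|\mu|$ of $\tau/K$.*

*Proof.* Choose a Lorentz frame in which $\tau=Ke_0$, and write $s=(s_0,\mathbf s)$ and $d=\varepsilon s+\tau$. The image $(\hat s_0,\hat{\mathbf s})$ satisfies
$$
\hat{\mathbf s}=\frac{\varepsilon^2-K^2}{\langle d,d\rangle}\,\mathbf s,\qquad 1+\hat s_0=\frac{(\varepsilon+K)^2}{\langle d,d\rangle}(1+s_0).
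$$
In the Poincaré coordinate $\zeta=\mathbf s/(1+s_0)$, the map is therefore $\zeta\mapsto-\mu\zeta$. The metric is $2|d\zeta|/(1-|\zeta|^2)$, and both assertions follow. ∎

**Theorem 1.** *Let the initial mesh be admissible, and let $k>0$ be arbitrary.*

*(i) For every sequence $b^m$ with $b^0=u_L^0$, the scheme (3.1) with $u_L^m=b^m$ has a unique solution. It is computed explicitly, for $l=L-1,\dots,0$, from*
$$
d=\xi_l^m+\tau_{l+1}^m,\qquad \tau_l^m=S_d\,\tau_{l+1}^m,\qquad \xi_l^{m+1}=\mathcal RS_d\,\xi_l^m .\tag{3.4}
$$
*The mesh stays admissible, and $\delta_l^m\ge\varepsilon_l>0$.*

*(ii) If $b^m$ is bounded, then $u_l^m$ and $\delta_l^m$ are bounded in $m$. Suppose that two solutions have the same $\varepsilon_l$ and bounded boundary values whose difference tends to zero. Then the difference of their fields tends to zero.*

*(iii) Suppose instead that bounded values are prescribed at $l=0$. For given $\varepsilon_l$, at most one initial mesh and field, up to translation in $x$, gives a solution that is admissible for all $m\ge0$.*

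*Proof.* (i) The boundary values determine $\tau_L^m$, which is future timelike. If $\xi$ and $\tau'$ are future timelike, so is $d=\xi+\tau'$. By the proof of Lemma 4, any solution has $\xi+\tilde\xi$ parallel to $d$ and $\xi-\tilde\xi$ orthogonal to $d$. This forces (3.4).

Conversely, (3.4) gives future timelike vectors with the required lengths and with $\tilde\xi+\tau=d$. They determine the fourth vertex of the cell consistently. Both $\xi+\tilde\xi$ and $\tau+\tau'$ are parallel to $d$, and this is the first equation of (3.1).

(ii) By (3.4), $s_l^{m+1}=\mathcal R\,\mathcal C_{\tau_{l+1}^m}(s_l^m)$. If $u_{l+1}^m$ is bounded, Lemma 5 shows that $s_l^m$, and hence $u_l^m$, is bounded.

For two solutions whose difference at $l+1$ tends to zero, the distance $\vartheta^m$ between their vectors $s_l^m$ satisfies $\vartheta^{m+1}\le|\mu|\vartheta^m+o(1)$. Hence $\vartheta^m\to0$. Both assertions follow by induction from $l=L$.

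(iii) Since $d=\tilde\xi+\tau$ and $S_d$ is an involution, we also have $s_l^m=\mathcal C_{\tau_l^m}(\mathcal Rs_l^{m+1})$. Take two admissible solutions with the same bounded values $u_l^m$ at some $l$. By Lemma 5, their vectors $s_l^m$ lie in a bounded set, and $\vartheta^m\le|\mu|^j\vartheta^{m+j}\to0$ as $j\to\infty$. Their values $u_{l+1}^m$ therefore agree and are bounded. Induction from $l=0$ completes the proof. ∎

**Remark 1.** It is observed in [5] that errors grow strongly if the condition is imposed at the left end. Part (iii) gives a precise form of this for (3.1). Every nontrivial change of the initial field that keeps the $\varepsilon_l$ and the boundary values leads, after finitely many steps, to the loss of an admissible solution.

For the error analysis we rescale. For any grid function $u$, put $w_l^m=a_l^m/\varepsilon_l$ and $v_l^m=p_l^m/2$, and let $\theta(v)=\sqrt{1+k^2|v|^2/4}$. The first equation of (3.1) becomes
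$$
\mathcal N[u]:=\frac{w_l^{m+1}-w_l^m}{k}-\Phi(Z[u])=0,\tag{3.5}
$$
where
$$
Z[u]=(w_l^m,w_l^{m+1},v_l^m,v_{l+1}^m),\qquad \Phi(w,w',v,v')=\frac{\rho(w)+\rho(w')}{\theta(v)+\theta(v')}\,\frac{v+v'}{2}.
$$
Conversely, let $u$ satisfy (3.5) and put $\delta=\varepsilon_l\rho(w)$. Dividing $\delta'^2-\delta^2=|a'|^2-|a|^2$ by $\delta+\delta'$, and $\sigma'^2-\sigma^2=|p'|^2-|p|^2$ by $\sigma+\sigma'$, gives
$$
\delta'-\delta=V\cdot(a+a')=\sigma'-\sigma .\tag{3.6}
$$
Thus the mesh $x$ can be recovered, and (3.5) is equivalent to (3.1).

## 4 Discrete plane waves and an energy identity

Let $0<|\omega|k<\pi$, and put
$$
\sigma_*=\sqrt{K^2+4A^2\cos^2(\omega k/2)},\qquad \alpha=\sigma_*\tan(\omega k/2)=2\omega+O(k^2).
$$
For $\varepsilon>0$, consider the strictly convex function
$$
f_\varepsilon(y)=\frac{y^3}{3}+(\alpha^2-4A^2-\varepsilon^2)y+\frac{\alpha^2\varepsilon^2}{y},\qquad y>0 .
$$
Its minimum point $y_*\ge\varepsilon$ is determined by
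$$
(y_*^2-\varepsilon^2)(y_*^2+\alpha^2)=4A^2y_*^2,\tag{4.1}
$$
and
$$
g_\varepsilon(y):=f_\varepsilon(y)-f_\varepsilon(y_*)=(y-y_*)^2\Bigl(\frac{y+2y_*}{3}+\frac{\alpha^2\varepsilon^2}{y\,y_*^2}\Bigr).\tag{4.2}
$$
For $\varepsilon=K$ we have $y_*=\sigma_*$. For $\varepsilon=\varepsilon_l$ we write $y_*=\delta_l^*$.

The discrete plane wave $P$ is defined by
$$
P_L^m=b_\infty e^{\mathrm i\omega T_m},\qquad (\mathrm i\alpha+\delta_l^*)P_l^m=(\mathrm i\alpha-\delta_l^*)P_{l+1}^m .\tag{4.3}
$$
It satisfies $|P|=A$, $\sigma=\sigma_*$, $\mathrm i\alpha a=\delta_l^*z$ and $\sigma_*q=\mathrm i\alpha p$. By (4.1), $\varepsilon_l^2+|a|^2=(\delta_l^*)^2$. Also
$$
a'-a=\frac{\mathrm i\alpha}{\sigma_*}(a+a')=\frac{\delta_l^*}{\sigma_*}(p+p'),
$$
so $P$ solves the scheme.

**Theorem 2.** *For an admissible solution of (3.1), define the nonnegative quantities*
$$
G_l^m=\frac{|\delta_l^mz_l^m-\mathrm i\alpha a_l^m|^2}{\delta_l^m}+g_{\varepsilon_l}(\delta_l^m),\qquad 
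E_l^m=\frac{|\sigma_l^mq_l^m-\mathrm i\alpha p_l^m|^2}{\sigma_l^m}+g_K(\sigma_l^m).
$$
*Then $G_l^{m+1}-G_l^m=E_{l+1}^m-E_l^m$. In particular, $H^m=\sum_{l=0}^{L-1}G_l^m$ satisfies*
$$
H^{m+1}+E_0^m=H^m+E_L^m .\tag{4.4}
$$

*Proof.* Write $u_1,u_2,u_3,u_4$ for $u_l^m,u_{l+1}^m,u_l^{m+1},u_{l+1}^{m+1}$, and let $n_j=|u_j|^2$. Using $|a|^2=\delta^2-\varepsilon_l^2$, $|p|^2=\sigma^2-K^2$ and the parallelogram law, we find
$$
\begin{aligned}
G_l^m&=2\bigl[\delta(n_1+n_2)-\delta^3/3\bigr]+4\alpha\,\mathrm iu_1\cdot u_2+(2\alpha^2-4A^2)\delta-f_{\varepsilon_l}(\delta_l^*),\\
E_l^m&=2\bigl[\sigma(n_1+n_3)-\sigma^3/3\bigr]-4\alpha\,\mathrm iu_1\cdot u_3+(2\alpha^2-4A^2)\sigma-f_K(\sigma_*).
\end{aligned}
$$
We show that each of the first three pairs of terms satisfies the conservation law. For the third pair this is (3.6).

Put $d_\pm=\frac12(\sigma+\sigma')\pm\frac12(\delta+\delta')$. By (3.2),
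$$
u_1+u_4=d_+V,\qquad u_2+u_3=d_-V .
$$
Hence $\mathrm i(u_1+u_4)\cdot(u_2+u_3)=0$, that is,
$$
\mathrm iu_3\cdot u_4-\mathrm iu_1\cdot u_2=\mathrm iu_1\cdot u_3-\mathrm iu_2\cdot u_4 .
$$
This is the law for the second pair.

For the first pair, (3.6) gives $\sigma-\delta=\sigma'-\delta'=d_-$ and $\sigma+\delta'=\sigma'+\delta=d_+$. Therefore
$$
\begin{aligned}
&\delta'(n_3+n_4)-\delta(n_1+n_2)-\sigma'(n_2+n_4)+\sigma(n_1+n_3)\\
&\quad=d_-(n_1-n_4)+d_+(n_3-n_2)=-d_+d_-\,V\cdot(a+a')\\
&\quad=-d_+d_-(\delta'-\delta)=\tfrac13\bigl(\delta'^3-\delta^3-\sigma'^3+\sigma^3\bigr).
\end{aligned}
$$
This is the required law. ∎

In the rest of this section we assume that
$$
A<|\omega|,\qquad h=D/L,\qquad X_l=lh,\qquad \varepsilon_l=h(1+O(h^2)),
$$
and that $\Delta:=h^2+k^2$ is small. The ratio $y=\delta_l^*/\varepsilon_l$ solves $(1-y^{-2})(\alpha^2+\varepsilon_l^2y^2)=4A^2$. At $\Delta=0$ this equation has the simple root $\rho_*$.

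It follows that $\delta_l^*=h(\rho_*+O(\Delta))$ and that the multiplier in (4.3) is $\exp(\mathrm i\kappa h(1+O(\Delta)))$. Hence, uniformly in $l$ and $m$,
$$
P_l^m-\Pi(X_l,T_m)=O(\Delta),\qquad w[P]-w[\Pi]=O(\Delta).\tag{4.5}
$$
Here $w[\cdot]$ is the difference quotient of a grid function, and smooth functions are sampled at $(X_l,T_m)$.

**Lemma 6.** *Let $b^m=b(T_m)$. For $m\ge m_0$,*
$$
H^m\le H^{m_0}+C\int_{T_{m_0}}^\infty(|\beta|^2+|\beta'|^2)\,dT .\tag{4.6}
$$
*If $H^m\le1$, then*
$$
\max_l|u_l^m-P_l^m|+\sum_l|\delta_l^m-\delta_l^*|\le C\bigl(\sqrt{H^m}+|\beta(T_m)|\bigr).\tag{4.7}
$$

*Proof.* Write $\beta_m=\beta(T_m)$. At $l=L$, both $\sigma$ and $\sigma_*$ are comparable to $1/k$, and
$$
|\sigma-\sigma_*|\le Ck(|\beta_m|+|\beta_{m+1}|),\qquad \Bigl|q-\frac{\mathrm i\alpha p}{\sigma_*}\Bigr|=\frac{|\beta_{m+1}-\beta_m|}{\cos(\omega k/2)} .
$$
By (4.2),
$$
E_L^m\le C\Bigl(\frac{|\beta_{m+1}-\beta_m|^2}{k}+k|\beta_m|^2+k|\beta_{m+1}|^2\Bigr)\le C\int_{T_m}^{T_{m+1}}(|\beta|^2+|\beta'|^2)\,dT .
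$$
Summing (4.4) gives (4.6).

For (4.7), we drop the index $m$ and put $r_l=\delta_lz_l-\mathrm i\alpha a_l$. By (4.2), $|r_l|^2+(\delta_l-\delta_l^*)^2\le C\delta_lG_l$. Hence
$$
\sum_l(|r_l|+|\delta_l-\delta_l^*|)\le C\Bigl(H\sum_l\delta_l\Bigr)^{1/2}.
$$
For $H\le1$, this first shows that $\sum_l\delta_l\le C$, so that $|u_l|\le C$. It then bounds the left-hand side by $C\sqrt H$. Finally,
$$
(\mathrm i\alpha-\delta_l^*)u_{l+1}-(\mathrm i\alpha+\delta_l^*)u_l=(\delta_l-\delta_l^*)z_l-r_l .\tag{4.8}
$$
The two coefficients on the left have the same modulus, which is at least $|\alpha|$. Since $P$ solves the homogeneous recurrence, summing from $l=L$ gives (4.7). ∎

Let $\mathcal L$ be the linearization of $\mathcal N$ at $P$. Put $|R|_2^2=\sum_l\varepsilon_l|R_l|^2$. For a grid function $e$ with $e_L^m=0$, put $\|e^m\|=|w[e]^m|_2$. Then $\max_l|e_l^m|\le C\|e^m\|$.

**Lemma 7.** *If $e_L^m=0$ for all $m$ and $\mathcal Le=R$, then*
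$$
\|e^m\|\le C\Bigl(\|e^0\|+k\sum_{j<m}|R^j|_2\Bigr).
$$

*Proof.* One step of the equation reads $w[e]^{m+1}=w[e]^m+kR^m+kD\Phi(Z[P])Z[e]$. The last term has norm at most $Ck(\|e^m\|+\|e^{m+1}\|)$. For small $k$, the step is therefore uniquely solvable, and $R^m$ contributes at most $2k|R^m|_2$. By Duhamel's principle, it suffices to bound the homogeneous evolution from any level $j$ to any level $m\ge j$.

Solve the nonlinear scheme from $P^j+\gamma e^j$, keeping the same $\varepsilon_l$ and the boundary values $P_L^m$. By (3.4), the solution is smooth in $\gamma$. Its derivative at $\gamma=0$ is the homogeneous solution $e$.

Since $E_L^m=0$, (4.4) gives $H^m\le H^j$. Dividing by $\gamma^2$ and letting $\gamma\to0$, we obtain $Q^m\le Q^j$, where
$$
Q=\sum_l\Bigl[\frac{|\dot r_l|^2}{\delta_l^*}+\Bigl(\delta_l^*+\frac{\alpha^2\varepsilon_l^2}{(\delta_l^*)^3}\Bigr)\dot\delta_l^2\Bigr],
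$$
$$
\dot\delta_l=\frac{a_l[P]\cdot a_l[e]}{\delta_l^*},\qquad \dot r_l=\dot\delta_l\,z_l[P]+\delta_l^*z_l[e]-\mathrm i\alpha a_l[e].
$$

Both weights in $Q$ are comparable to $1/h$, so $Q\le C\|e\|^2$. Conversely, the linearization of (4.8) gives
$$
\max_l|e_l|\le C\sum_l(|\dot r_l|+|\dot\delta_l|)\le C\sqrt Q .
$$
The formula for $\dot r_l$ gives $|a_l[e]|\le C(|\dot r_l|+|\dot\delta_l|+h\max|e|)$, and hence $\|e\|^2\le CQ$. Thus $\|e^m\|\le C\|e^j\|$. ∎

## 5 Convergence of the schemes uniformly in time

Let $(x,u)$ be the solution of (2.5). We write $u^{\rm e}$ for the samples of $u$ at $(X_l,T_m)$, and $u_l^m$ for the numerical solution. As in [5], we take
$$
x_l^0=x(X_l,0),\qquad u_l^0=u(X_l,0),\qquad u_L^m=b(T_m).
$$
With $s(X)=(\rho,w)(X,0)$, we have $\varepsilon_l^2=\iint_{[X_l,X_{l+1}]^2}\langle s(X),s(X')\rangle\,dX\,dX'$. The integrand is at least $1$ and equals $1+O(h^2)$. The initial mesh is therefore admissible, and $\varepsilon_l=h(1+O(h^2))$.

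We first record the consistency of the scheme. Define the linear expression
$$
Y[u]=(Y_1,Y_2,Y_3)=\Bigl(\frac{w_l^{m+1}-w_l^m}{k},\ \frac{w_l^{m+1}+w_l^m}{2},\ \frac{v_l^m+v_{l+1}^m}{2}\Bigr).
$$
The entries of $Z[u]$ are $Y_2\mp kY_1/2$ and $Y_3\mp\varepsilon_lY_2/2$. Thus $\mathcal N$ is a smooth function of $(Y,\varepsilon_l,k)$ that is even in $k$, and
$$
\mathcal N=\mathcal N_0(Y)+k^2\mathcal N_1(Y,\varepsilon_l,k),\qquad \mathcal N_0(Y)=Y_1-\rho(Y_2)Y_3,\tag{5.1}
$$
with $\mathcal N_1$ smooth.

For a smooth function $f$, let $Y_0[f]=(f_{XT},f_X,f)$ at the center of the cell. Taylor's formula gives
$$
Y[f]=Y_0[f]+O\bigl(\Delta\|f\|_{C^4(\text{cell})}\bigr).\tag{5.2}
$$
In particular, $\mathcal N[u^{\rm e}]=O(\Delta)$ wherever the derivatives of the exact solution are bounded.

**Lemma 8.** *Let $T'\ge1$, and suppose that $\|u\|_{C^4([0,D]\times[0,T'])}\le M$. There is a constant $C_1=C_1(M,D)$, independent of $T'$, such that if $\Delta e^{C_1\sqrt{T'}}\le1$, then*
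$$
|w_l^m-w[u^{\rm e}]_l^m|\le\Delta e^{C_1\sqrt{T'}}\qquad(T_m\le T').
$$

*Proof.* In this proof, constants depend only on $M$ and $D$. Write (3.4) as $w_l^{m+1}=\Psi(w_l^m,v_{l+1}^m)$. By (3.5), $w'=\Psi(w,v)$ is the solution of
$$
w'=w+k\Phi\bigl(w,w',v-\varepsilon_l(w+w')/2,v\bigr).
$$
For $(w,v)$ in a bounded set and small $k$, the right-hand side is a contraction in $w'$ on the unit ball about $w$. On that set, therefore, $|\Psi(w,v)-\Psi(w,\tilde v)|\le Ck|v-\tilde v|$. Likewise, $u^{\rm e}$ satisfies the explicit recurrence up to an error of at most $Ck\Delta$.

Identify $w$ with $(\rho(w),w)\in\mathbb H$. Let $\vartheta_l^m$ be the hyperbolic distance between $w_l^m$ and $w[u^{\rm e}]_l^m$, so that $\vartheta_l^0=0$. Hyperbolic and Euclidean distances are comparable on bounded sets.

We argue by induction from $l=L-1$ to $l=0$. Suppose that $\vartheta_j^m\le1$ for all $j>l$ and $T_m\le T'$. The error in $v_{l+1}^m$ is then at most $Ch\sum_{j>l}(\vartheta_j^m+\vartheta_j^{m+1})$. By Lemma 5, $\Psi(\cdot,v)$ does not increase hyperbolic distances. Hence
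$$
\vartheta_l^{m+1}\le\vartheta_l^m+Ck\Delta+Ckh\sum_{j>l}(\vartheta_j^m+\vartheta_j^{m+1}).
$$
Put $y_l=\max_{T_m\le T'}e^{-T_m/\sqrt{T'}}\vartheta_l^m$. Summing over $m$ gives
$$
y_l\le CT'\Delta+C\sqrt{T'}\,h\sum_{j>l}y_j .
$$
The discrete Gronwall inequality in $l$ yields $y_l\le CT'\Delta e^{CD\sqrt{T'}}$, and $\vartheta_l^m\le e^{\sqrt{T'}}y_l$. For sufficiently large $C_1$, this closes the induction and proves the lemma. ∎

We measure the error over all mesh points and all times:
$$
{\rm Err}(h,k)=\sup_{m\ge0}\max_{0\le l\le L}\Bigl(|u_l^m-u(X_l,T_m)|+\bigl|(x_L^m-x_l^m)-(x(D,T_m)-x(X_l,T_m))\bigr|\Bigr).
$$

**Theorem 3.** *Let the data be smooth and satisfy (2.6).*

*(i) If $A<|\omega|$, then ${\rm Err}(h,k)\to0$ as $(h,k)\to(0,0)$.*

*(ii) Suppose in addition that, for some $c>0$, all derivatives of $u-\Pi$ of order at most four are $O(e^{-cT})$ uniformly in $X$. Then, for all sufficiently small $h$ and $k$,*
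$$
{\rm Err}(h,k)\le C(h^2+k^2).
$$

*(iii) If $A\ge|\omega|$, then ${\rm Err}(h,k)=\infty$ for every $h$ and $k$.*

*Proof.* (i) Let $\gamma>0$ be small. By Lemma 2 and (2.6), there is $T'\ge1$ such that
$$
\mathcal H(T)+|\beta(T)|^2+\int_{T'}^\infty(|\beta|^2+|\beta'|^2)\,dT''\le\gamma^2\qquad(T\ge T').
$$
Let $m_0$ be the first index with $T_{m_0}\ge T'$. By Lemma 8 on $[0,T'+1]$, the error for $m\le m_0$ tends to zero with $\Delta$.

The same lemma and (4.2) show that $G_l^{m_0}/h-4(\mathcal G-2|\omega|\nu)(X_l,T')\to0$ uniformly in $l$. Hence $H^{m_0}\to4\mathcal H(T')$. For small $\Delta$, (4.6) then gives $H^m\le C\gamma^2$ for all $m\ge m_0$.

By (4.7), the numerical field and mesh remain within $C\gamma$ of those of $P$. By (2.8), the exact field and mesh remain within $C\gamma$ of those of $\Pi$. The two plane waves and their meshes differ by $O(\Delta)$. Thus $\limsup{\rm Err}\le C\gamma$, where $C$ is independent of $\gamma$.

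(ii) Put $\varphi=u-\Pi$ and $T'=c^{-1}\log(1/\Delta)$, and define $m_0$ as before. We compare the numerical solution with $\tilde u=P+\varphi$, which has the same boundary values.

We first show that the residual of $\tilde u$ decays in time. By (4.5) and the common factor $e^{\mathrm i\omega T_m}$ in $P$ and $\Pi$, we have $Y[P]=Y_0[\Pi]+O(\Delta)$. By (5.2), $Y[\varphi]=Y_0[\varphi]+O(\Delta e^{-cT_m})$. Since $\mathcal N[P]=0$, (5.1) and the mean value theorem give
$$
\begin{aligned}
\mathcal N[\tilde u]&=\mathcal N_0(Y[P]+Y[\varphi])-\mathcal N_0(Y[P])+O(k^2e^{-cT_m})\\
&=\mathcal N_0(Y_0[\Pi+\varphi])-\mathcal N_0(Y_0[\Pi])+O(\Delta e^{-cT_m})=O(\Delta e^{-cT_m}).
\end{aligned}
$$
The last step holds because both $\Pi+\varphi$ and $\Pi$ solve $u_{XT}=\rho u$.

Let $e_l^m=u_l^m-\tilde u_l^m$. Then $e_L^m=0$, and $\|e^0\|\le C\Delta$ by (4.5). The exact solution is bounded in $C^4$ for all time, and $\sqrt{T'}=o(\log(1/\Delta))$. Lemma 8 on $[0,T'+1]$ and (4.5) therefore give $|Z[e]|\le C\Delta^{3/4}$ up to level $m_0$.

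Expanding $\mathcal N[\tilde u+e]=0$, we obtain $\mathcal Le=R$ with
$$
|R^j|_2\le C\Delta e^{-cT_j}+C\bigl(e^{-cT_j}+\Delta^{3/4}\bigr)\bigl(\|e^j\|+\|e^{j+1}\|\bigr),\qquad j<m_0 .
$$
The sum $k\sum_{j<m_0}(e^{-cT_j}+\Delta^{3/4})$ is bounded independently of $\Delta$. We apply Lemma 7, absorb the term containing $\|e^m\|$ for small $k$, and use Gronwall's inequality. This gives
$$
\|e^m\|\le C\Delta\qquad(m\le m_0).
$$
Since $\delta_l=\varepsilon_l\rho(w_l)$ and $\rho$ is Lipschitz, the error in both the field and the mesh is $O(\Delta)$ up to level $m_0$.

At level $m_0$, the numerical solution differs from $P$ by $\varphi+e$, and $e^{-cT_{m_0}}\le\Delta$. As $w$ and $z$ are bounded, (4.2) gives
$$
H^{m_0}\le Ch\sum_l\bigl(|w_l-w_l[P]|^2+|z_l-z_l[P]|^2\bigr)\le C\Delta^2 .
$$
The integral in (4.6) is also $O(\Delta^2)$. By Lemma 6, the numerical field and mesh stay within $C\Delta$ of those of $P$ for all $m\ge m_0$. The exact field and mesh stay within $Ce^{-cT_m}\le C\Delta$ of those of $\Pi$. Together with (4.5), this proves (ii).

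(iii) By Theorem 1(ii), $x_L^m-x_0^m$ is bounded in $m$. By Lemma 3, $W$ is unbounded. By (2.7), $W'$ is bounded above, so the sequence $W(T_m)$ is also unbounded. ∎

**Corollary.** *Parts (i) and (ii) hold for the semi-discrete schemes of [5], with $k=0$ and the supremum taken over all $T\ge0$. In this case the positions $x_l(T)$ themselves converge uniformly.*

*Proof.* The scheme (2.4) conserves $\varepsilon_l$. It is therefore equivalent to
$$
\frac{dw_l}{dT}=\rho(w_l)\frac{u_l+u_{l+1}}{2},\qquad u_l=b-\sum_{j\ge l}\varepsilon_jw_j .
$$
Solutions are global, by the same width bound as in (2.7). For fixed $h$, (3.5) is a consistent one-step method for this smooth system, so it converges on bounded time intervals as $k\to0$. The bounds of Theorem 3 are independent of time and pass to the limit. Finally, $x_L(T)=x(D,T)$ exactly, because both have derivative $|b|^2/2$. ∎

**Example.** The one- and two-dark-soliton solutions of the defocusing complex short pulse equation, obtained in [11] and used in [5, Section 7.2], have the form
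$$
u=A\frac gf\,e^{\mathrm i(y+\omega T)},\qquad x=-\omega y+\frac{A^2}{2}T-2(\log f)_T,\qquad\omega<0 .
$$
They solve the first two equations of (2.1) with $y$ in place of $X$. Here $f$ is a sum of monomials in $z_j=\exp(\kappa_j(y-y_j)+\omega_jT)$ with positive coefficients, where $\kappa_j$ and $\omega_j\ne0$ are real. The function $g$ is the same sum with each coefficient multiplied by a constant of modulus one.

On a bounded $y$-interval, each $z_j$ tends exponentially to $0$ or to $\infty$. Dividing by the dominant monomial shows that $g/f$ converges exponentially, with all derivatives, to a constant of modulus one. The quantity $x_y^2-|u_y|^2$ is independent of $T$, so it equals its limit $\omega^2-A^2$.

If $A<|\omega|$, the change of variable $X=\nu y+{\rm const}$ gives a solution of (2.5) that satisfies the hypothesis of Theorem 3(ii). This covers the parameters $A=1$, $\omega=-3/2$ of [5]. For these solutions, the errors of the schemes (2.4) and (3.1) are of second order on the whole time axis.

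**Remark 2.** The substitution (2.3) gives the same conclusion for the corresponding dark solitons of the defocusing complex modified short pulse equation. The test solution of [5, Section 4.2] is not among them. On its background $(2\hat x_X-1)^2-4|\hat u_X|^2=0$, whereas the third equation of (2.2) requires the value $1$.

**Remark 3.** In the fully discrete scheme, the edge point $x_L^m$ is a quadrature of $\frac12\int|b|^2dT$, and its error can accumulate. This error only translates the mesh and does not affect $u_l^m$. Since $x(D,T)$ is determined by the data, the mesh can be placed at its exact edge position. The absolute positions then obey the bounds of Theorem 3.

**Remark 4.** For a fixed mesh with $0<|\omega|k<\pi$, Theorem 1(ii) gives $u_l^m-P_l^m\to0$ as $m\to\infty$, whatever the value of $A$. If $A>|\omega|$, then (4.1) gives $\delta_l^*\to2\sqrt{A^2-\omega^2}$ as $h,k\to0$. The limiting mesh intervals then do not shrink under refinement.

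## 6 Conclusion

We treated the one-end Dirichlet problem for the MCSP and MCmSP equations at the fully discrete level. In the defocusing case we determined exactly when the schemes converge uniformly in time. The argument consists of the following steps.

1. One time step is a sequence of Lorentz reflections starting from the boundary. It is explicit, has a Lax pair, and never folds the mesh.
2. Each reflection step contracts hyperbolic distances. This limits the error growth on $[0,T]$ to $e^{C\sqrt T}$ for solutions with bounded derivatives.
3. Three exact conservation laws combine into a nonnegative energy that can increase only through the boundary data.
4. For $A<|\omega|$, the exact solution relaxes to a plane wave, and the discrete energy controls the error from then on. For $A\ge|\omega|$, the exact interval widens without bound while the numerical one stays bounded.

Theorem 3 does not cover focusing or indefinite couplings, periodic boundary conditions, or backgrounds with several frequencies. Its constants depend on the interval length $D$. Part (i) gives no rate of convergence, and the optimal time-uniform rate for slowly relaxing solutions remains open.
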